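\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Z}}
\newcommand{\FC}{\mathbb{C}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
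\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\YL}{\mathrm{YL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\hxs}{\mathfrak{s}}
\newcommand{\hxt}{\mathfrak{t}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\begin{document}
\title{Pre-modular fusion categories of square-free global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify pre-modular fusion categories whose global dimension is an arbitrary square-free integer. Up to one possible factor of dimension $5$, they are equivariantizations of pointed categories. More generally, we determine the modular data of all modular fusion categories whose global dimension divides a square-free integer and lies in a multiquadratic field. Their simple factors are pointed, are of Fibonacci type, or have the Evans--Gannon modular data attached to two cyclic groups of orders $n$ and $n+4$. The proofs rest on an analogue of Brauer's theory of primes that divide a group order only once. We also exhibit a spherical fusion category of global dimension $21$ that is not weakly integral.
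\end{abstract}

\section{Introduction}\label{introduction}

A fusion category $\C$ over $\FC$ has a Frobenius-Perron dimension $\FPdim(\C)$ and a global dimension $\dim(\C)$. When $\FPdim(\C)$ is an integer, its prime factorization says a great deal about $\C$ \cite{EGNO}. Much less is known when $\dim(\C)$ is an integer. The dimensions of simple objects can then be irrational algebraic units, which divisibility arguments do not detect.

Ostrik \cite{O2} classified spherical fusion categories of integer global dimension at most $5$, and Yu \cite{Yu1} treated pre-modular ones up to dimension $10$. Schopieray \cite{Sch} proved that a pre-modular fusion category of prime global dimension is pointed or is $\Fib\boxtimes\YL$. Here $\Fib$ and $\YL$ denote modular categories of rank $2$ and dimensions $\frac{5+\sqrt5}{2}$ and $\frac{5-\sqrt5}{2}$, each with either of its two braidings. In \cite{Yu2}, Yu determined the fusion rules of modular categories whose dimension is a prime $p$ times a unit, and deduced the classification of non-simple modular categories of dimension $p^2$. Very recently he classified pre-modular categories of dimension $2p$ \cite{Yu3}. For progress without a braiding, see \cite{MY}.

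These results compare an upper bound for the rank with a Galois orbit of length $\frac{p-1}{2}$, so they need one prime to account for most of the dimension. We work at each prime separately, which allows any number of prime factors.

\begin{theo}\label{mainA}
Let $\C$ be a pre-modular fusion category whose global dimension is a square-free integer. Then there are a pointed braided fusion category $\PP$ and a finite group $G$ acting on it by braided autoequivalences such that
\[
\C\cong\PP^G\qquad\text{or}\qquad \C\cong\PP^G\boxtimes\Fib\boxtimes\YL .
\]
If $\C$ is modular or super-modular, then $G$ is trivial.
\end{theo}

The modular case is part of a theorem that allows irrational dimensions. There an infinite family of exotic modular data appears. It was found by Evans and Gannon \cite{EG} in the Drinfeld centers of near-group categories, and we call it type $\tE_n$ (Definition \ref{defE}). A \emph{multiquadratic field} is a compositum of quadratic fields.

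\begin{theo}\label{mainB}
Let $\C$ be a modular fusion category. Assume that $\dim(\C)$ divides a square-free integer and lies in a multiquadratic field. Then $\C$ is a Deligne product of a pointed modular category, at most two Galois conjugates of $\Fib$, and modular categories of types $\tE_{n_1},\dots,\tE_{n_k}$, where $k\geq0$ and $\prod_i n_i(n_i+4)$ is odd and square-free.
\end{theo}

The method also applies when only one prime is known to divide the dimension exactly once.

\begin{theo}\label{mainC}
For every positive integer $m$ there is a constant $p_0(m)$ with the following property. If $p>p_0(m)$ is prime and $\C$ is a modular fusion category of global dimension $mp$, then one of the following holds.
\begin{enumerate}
\item[(1)] $\C\cong\C(\Z_p,\eta)\boxtimes\D$ with $\dim(\D)=m$.
\item[(2)] $4\mid m$, and $\C$ has a Tannakian subcategory $\Rep(\Z_2)$, with regular algebra $A$, such that $\C_A^0\cong\C(\Z_p,\eta)\boxtimes\D$ with $\dim(\D)=m/4$.
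\end{enumerate}
\end{theo}

Our strategy is modelled on Brauer's work on groups whose order contains a prime to the first power \cite{Br}. The simple objects of a modular category fall into $p$-blocks, and each block carries a representation of $\SL(2,\Z)$ of $p$-power level. The key step is Theorem \ref{local}: if an odd prime $p$ divides $\dim(\C)$ at most once, then there are only four types of non-trivial $p$-blocks, whatever the rest of the category is. For categories that consist of a single block, related arguments appear in \cite{NRWW,NWZ,Yu2}.

The braiding in Theorem \ref{mainA} cannot be omitted, as Example \ref{dim21} shows. Two matters are not settled here. Theorem \ref{mainB} determines the modular data of the factors of type $\tE_n$, but does not list the categories with those data. Without the hypothesis on the field, one case remains open; see Theorem \ref{simple} and Question \ref{question}.

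Section \ref{preliminaries} collects the known results that we use. Section \ref{section3} develops the theory of blocks and proves Theorem \ref{mainC}. Theorem \ref{mainB} is proved in Section \ref{section4}, and Theorem \ref{mainA} in Section \ref{section5}.

\section{Preliminaries}\label{preliminaries}

General references are \cite{DGNO,EGNO}. We put $\zeta_n=e^{2\pi i/n}$, $\Z_n=\Z/n\Z$, and $p^*=\leg{-1}{p}p$ for an odd prime $p$.

\subsection{Fusion categories and dimensions}

We write $\OO(\C)$ for the set of isomorphism classes of simple objects of $\C$, and $I$ for the unit object. The pointed category of a metric group $(G,\eta)$ is $\C(G,\eta)$. A non-trivial fusion category is \emph{simple} if it has no proper non-trivial fusion subcategory.

Let $\D$ be a fusion subcategory of a pre-modular category $\C$, with centralizer $\D'_\C$. Then $\dim(\D)$ divides $\dim(\C)$ \cite[Theorem 3.1]{Yu1}. If $\C$ is modular, then $\dim(\D)\dim(\D'_\C)=\dim(\C)$. If $\D$ is modular, then $\C\cong\D\boxtimes\D'_\C$ \cite[Theorems 3.10 and 3.13]{DGNO}.

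The number $\dim(\C)$ generates a Galois invariant ideal \cite{O1}. So it has the same valuation $v_p(\dim(\C))$ at all primes above $p$, where we normalize $v_p(p)=1$. We call $\dim(\C)$ \emph{square-free} if $v_p(\dim(\C))\leq1$ for all $p$, that is, if it divides a square-free integer.

We use Siegel's theorem \cite[Theorem III]{Si}: the mean of the conjugates of a totally positive algebraic integer other than $1$ is at least $\frac32$.

\subsection{Modular data and representations of $\SL(2,\Z)$}

Let $\C$ be modular, with modular data $S_{X,Y}=\mathrm{Tr}(c_{Y,X^*}c_{X^*,Y})$ and $T=\diag(\theta_X)$. Give the algebra $V=\Gr(\C)\otimes\FC$ the Hermitian form for which $\OO(\C)$ is orthonormal. For $\B\subseteq\OO(\C)$, let $V_\B$ be the span of $\B$. Let $N_y$ be multiplication by $y\in V$. The characters of $V$ are $h_A(X)=S_{A,X}/S_{A,I}$ for $A\in\OO(\C)$. Each $\dim(\C)/\dim(A)^2$ is an algebraic integer.

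Let $\hxs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\hxt=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. There is a unitary representation $\rho$ of $\SL(2,\Z)$ on $V$ such that $s=\rho(\hxs)$ is a fourth root of unity times $S/\sqrt{\dim(\C)}$, and $t=\rho(\hxt)$ is a root of unity times $T$. We are free to multiply $\rho$ by a linear character. Note that
\begin{equation}\label{hA}
h_A(y)=\frac{\langle sy,A\rangle}{\langle sI,A\rangle},\qquad sN_ys^{-1}=\diag(h_A(y)).
\end{equation}
Let $N$ be the order of $t$. By \cite[Theorem II]{DLN}, $\rho$ factors through $\SL(2,\Z_N)$ and has entries in $\FQ(\zeta_N)$. Moreover, for $c\in\Z_N^\times$ the matrix $G_c=\rho(\diag(c,c^{-1}))$ is a signed permutation matrix, and the automorphism $\sigma_c:\zeta_N\mapsto\zeta_N^c$ satisfies
\begin{equation}\label{galois}
\sigma_c(s)=G_cs=sG_c^{-1}.
\end{equation}
Hence $\sigma_c(\rho(g))=\rho(dgd^{-1})$ for all $g$, where $d=\diag(c,1)$.

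The Chinese Remainder Theorem writes $\rho$ as a product of commuting representations $\rho_p$ of $p$-power level. Put
\[
s_p=\rho_p(\hxs),\qquad t_p=\rho_p(\hxt)=\diag(t_{p,A}),\qquad u_p=s^{-1}t_ps=s_p^{-1}t_ps_p,\qquad s_p'=\prod_{q\neq p}s_q .
\]
The image of $\rho_p$ is generated by $t_p$ and $u_p$. By the last paragraph, its entries lie in $\FQ(\zeta_{N_p})$, where $N_p$ is the $p$-part of $N$. Also $\sigma_c(s_p)=G_cs_p$ when $c\equiv1 \pmod{N/N_p}$; we then say that $c$ is \emph{supported at $p$}. The matrix $s_p$ is symmetric, because transposition corresponds under $\rho$ to interchanging the diagonal entries of a matrix in $\SL(2,\Z_N)$. We call $A$ \emph{$p$-regular} if $t_{p,A}=1$, and \emph{$p$-singular} otherwise.

We need the formula of Ng and Schauenburg for generalized Frobenius-Schur indicators \cite{NS}. For $m\geq1$ put $K_m(y)=st^mN_yt^{-m}s^{-1}$. For simple objects $A,B,X$, the formula says that
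\begin{equation}\label{indicator}
K_m(X)_{A,B}=\xi\cdot\mathrm{Tr}(E).
\end{equation}
Here $E$ is the rotation operator on $\Hom(A\otimes B^*,X^{\otimes m})$, which satisfies $E^m=\theta_B/\theta_A$, and $\xi$ is a root of unity independent of $X$. The relation $(\hxs\hxt)^3=\hxs^2$ gives $K_1(y)=t^{-1}N_yt$.

\subsection{Weil representations}\label{weil}

Let $p$ be an odd prime, $\zeta=\zeta_p$ and $a\in\Z_p^\times$. The Weil representation $\omega_a$ has an orthonormal basis $[x]$, $x\in\Z_p$, on which
\[
\hxt[x]=\zeta^{ax^2}[x],\qquad \hxs[x]=\kappa\sum_y\zeta^{-2axy}[y],\qquad \diag(c,c^{-1})[x]=\leg cp[x/c].
\]
Here $\kappa=\leg ap/\sqrt{p^*}$. It is the sum of its even part $\omega_a^+$ and its odd part $\omega_a^-$. These are irreducible of dimensions $\frac{p\pm1}2$, and depend only on $\leg ap$. The trivial representation is denoted by $\rho_0$.

An irreducible representation of $p$-power level and dimension at most $p$ factors through $\SL(2,\Z_p)$, and $\hxt$ has simple spectrum on it \cite{NW}. For $p\geq5$ it is $\rho_0$, some $\omega_a^\pm$, a cuspidal representation of dimension $p-1$, or the Steinberg representation of dimension $p$. On a cuspidal one, $\hxt$ does not have the eigenvalue $1$. For $p=3$ it is the Steinberg representation, or the twist of $\rho_0$ or $\omega_1^+$ by a character of order dividing $3$.

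\subsection{The Evans--Gannon modular data}

\begin{defi}\label{defE}
Let $n\geq1$ be odd. A modular category has \emph{type $\tE_n$} if its simple objects can be labelled $I$, $X$, $Y_x=Y_{-x}$ $(0\neq x\in\Z_n)$ and $Z_z=Z_{-z}$ $(0\neq z\in\Z_{n+4})$ so that $T=\diag(1,1,\zeta_n^{ax^2},\zeta_{n+4}^{bz^2})$ and
\[
S=\begin{pmatrix}
1&\lambda&\lambda+1&\lambda-1\\
\lambda&1&\lambda+1&1-\lambda\\
\lambda+1&\lambda+1&2(\lambda+1)\cos\frac{4\pi axx'}{n}&0\\
\lambda-1&1-\lambda&0&2(1-\lambda)\cos\frac{4\pi bzz'}{n+4}
\end{pmatrix},
\]
where $a\in\Z_n^\times$, $b\in\Z_{n+4}^\times$ and $\lambda+\lambda^{-1}=n+2$.
\end{defi}

Such a category has rank $n+3$ and dimension $n(n+4)\lambda\in\FQ(\sqrt{n(n+4)})$. For example, $\Y(\Fib)$ has type $\tE_1$ and $\C(\mathfrak g_2,3)$ has type $\tE_3$. These data come from \cite[Proposition 7]{EG} and were generalized in \cite{GI}. For recent constructions of near-group categories and their centers, see \cite{RW,GRW}; our proofs do not use them.

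\section{Blocks of modular fusion categories}\label{section3}

Throughout this section $\C$ is a modular fusion category and $p$ is a prime.

\subsection{Integrality and blocks}

The first lemma uses a congruence for indicators, in the spirit of the proof of Cauchy's theorem in \cite{BNRW}.

\begin{lemm}\label{integral}
All matrices in the image of $\rho_p$ have entries in $\Z[\zeta_{N_p},1/p]$.
\end{lemm}
\begin{proof}
It suffices to treat $u_p$. By (\ref{hA}) we have $u_p=N_y$ with $y=u_pI$, and $y^N=I$. Suppose that $y$ is not integral at a prime $\mathfrak l$ of $\FQ(\zeta_N)$ above $\ell\neq p$. Multiplying $y$ by a positive power of a uniformizer, we get an $\mathfrak l$-integral element $z=\sum z_XX$ with $z\not\equiv0$ and $z^N\equiv0\pmod{\mathfrak l}$.

Choose a power $m\geq N$ of $\ell$ with $m\equiv1\pmod{N/N_\ell}$. Taking $m$-th powers is the identity on the residue field, so $\sum z_XX^m\equiv z^m\equiv0$. Modulo a prime above $\mathfrak l$, all $m$-th roots of $\theta_B/\theta_A$ are congruent. Thus (\ref{indicator}) shows that $K_m(z)_{A,B}$ is congruent to a root of unity times
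\[
\sum_Xz_X\dim\Hom(A\otimes B^*,X^{\otimes m})\equiv0 .
\]
On the other hand, $t^m=tt_\ell^{-1}$, and $N_z$ commutes with $t_\ell$. Hence $K_m(z)=K_1(z)=t^{-1}N_zt\not\equiv0$, a contradiction.
\end{proof}

Fix a prime $\mathfrak p$ of $\FQ(\zeta_N)$ above $p$, with valuation $v$ normalized by $v(p)=1$. Two simple objects $A,B$ lie in the same \emph{$p$-block} if $h_A\equiv h_B\pmod{\mathfrak p}$ on $\Gr(\C)$. The block of $I$ is \emph{principal}. A block with one element is \emph{trivial}.

\begin{prop}\label{blocks}
Let $\B$ be a $p$-block and put $e=v_p(\dim(\C))$.
\begin{enumerate}
\item[(1)] $V_\B$ is stable under $\rho_p$.
\item[(2)] There is $Z\in\B$ with $(s_p)_{A,Z}\neq0$ for all $A\in\B$.
\item[(3)] All entries of $s_p$ have valuation at least $-e/2$, and $|\B|\leq p^e$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{integral}, $s'_p$ and its inverse are $\mathfrak p$-integral.

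(1) Over the completion at $\mathfrak p$, the fusion ring is a product of local rings, one for each block. So if $Q$ is the orthogonal projection onto $V_\B$, then $s^{-1}Qs$ is multiplication by a $\mathfrak p$-integral idempotent. Its conjugate $Q'=s_p^{-1}Qs_p$ by $s'_p$ is then $\mathfrak p$-integral. The field $\FQ(\zeta_{N_p})$ has only one prime above $p$, so by Lemma \ref{integral} the entries of $Q'$ are algebraic integers.

All Galois conjugates of $Q'$ are orthogonal projections. Thus each diagonal entry of $Q'$ has all its conjugates in $[0,1]$, and equals $0$ or $1$. Therefore $Q'$ is diagonal. Its image $s_p^{-1}V_\B$ is stable under both $t_p$ and $u_p$, hence under $\rho_p$. It follows that this image is $V_\B$.

(2) Row $A$ of $s_p$ is $s_{A,I}\cdot h_A(s_p')^{-1}$, where $h_A$ is viewed as a row vector. The vector $h_A(s'_p)^{-1}$ is $\mathfrak p$-integral, and its reduction is non-zero and depends only on the block of $A$. Let $Z$ be a coordinate where this reduction is non-zero. Then $Z\in\B$ by (1).

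(3) The first claim follows from the same formula, since $v(s_{A,I})\geq-e/2$. By Lemma \ref{integral} and the inequality of arithmetic and geometric means, the conjugates of $|(s_p)_{A,Z}|^2$ have mean at least $p^{-e}$ for each $A\in\B$. These means add up to $1$.
\end{proof}

In particular, no proper non-empty subset of a block spans a $\rho_p$-stable subspace, and the blocks do not depend on $\mathfrak p$. Also, $t_{q,A}$ is constant on each $p$-block for $q\neq p$, since $t_q$ commutes with $s_p$.

\subsection{Blocks for a prime with $v_p(\dim(\C))\leq1$}

\begin{theo}\label{local}
Let $p$ be odd with $v_p(\dim(\C))\leq1$, and let $\B$ be a non-trivial $p$-block. If $p=3$, allow $\rho_3$ to be multiplied by a cubic character. Then $V_\B$ is unitarily isomorphic to one of the following representations, in such a way that the objects of $\B$ correspond up to sign to the listed vectors.
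\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|}
\hline
Type & Representation & Vectors\\
\hline
$\tW$ & $\omega_a$ & $[x]$ for $x\in\Z_p$\\
$\tO$ & $\omega_a^-$, $p\geq5$ & $([x]-[-x])/\sqrt2$ for $x\neq0$\\
$\tD$ & $\omega_a^+\oplus\rho_0$ & $([x]+[-x])/\sqrt2$ for $x\neq0$, and $([0]\pm f)/\sqrt2$\\
$\tF$ & $\omega_1^-\otimes\omega_2^-$, $p=5$ & tensor products of the vectors of type $\tO$\\
\hline
\end{tabular}
\end{center}
Here $f$ is a unit vector in $\rho_0$.
\end{theo}
\begin{proof}
By Lemma \ref{integral} and Proposition \ref{blocks}, $|\B|\leq p$ and $\sqrt{p^*}\,s_p$ has integral entries. Moreover, $V_\B$ is not a sum of two non-zero subrepresentations with disjoint $\hxt$-spectra, since these would be spanned by objects.

We will use the following remark. Suppose that the objects of $\B$ are scalar multiples of the vectors in one row of the table. The matrix $s_p$ is symmetric in both bases and has a column without zeros. So the scalars agree up to sign, and we can rescale the isomorphism to make them $\pm1$.

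The Steinberg representation does not occur, because its $\hxt$-fixed unit vector $w$ has $\langle\hxs w,w\rangle=-1/p$.

Let $p\geq5$, and suppose that a cuspidal representation of dimension $p-1$ occurs. It is then all of $V_\B$. The $G_c$ with $c$ supported at $p$ have two orbits of length $\frac{p-1}2$ on $\B$. With $Z$ as in Proposition \ref{blocks}, the numbers $p|(s_p)_{A,Z}|^2$ are totally positive algebraic integers, and the Galois group permutes them along these orbits. Their sum is $p$, so they are not all $1$. Siegel's theorem gives $p\geq\frac{p-1}{2}(1+\frac32)$, so $p=5$. The two cuspidal representations of dimension $4$ are $\omega_1^-\otimes\omega_2^-$ and $\mathrm{Sym}^3\omega_1^-$. In the second, $s_p$ has the diagonal entry $\kappa^3(\zeta^{-2}-\zeta^2)^3$ of valuation $-\frac34$, which is impossible. The first gives type $\tF$.

For $p\geq5$ we may now assume that every constituent is $\rho_0$ or some $\omega_b^\pm$. For $p=3$, the space $V_\B$ is not a sum of characters, as $s_3\neq1$ on it. So it is an irreducible representation of dimension $2$, possibly plus a character that shares a $\hxt$-eigenvalue with it. After twisting, it is $\omega_b^+$ or $\omega_b^+\oplus\rho_0$.

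Choose $A\in\B$ with $t_{p,A}=\zeta^a\neq1$. Write $A=A^++A^-$, where $A^\pm$ is $\omega_a^\pm$-isotypic. Each non-zero $A^\pm$ is a $\hxt$-eigenvector, and so generates an irreducible representation.

If $A^+=0$, then $A$ generates a copy of $\omega_a^-$. This is spanned by the vectors $G_cA$, which are objects up to sign. So it equals $V_\B$, and $\B$ has type $\tO$.

If both $A^+$ and $A^-$ are non-zero, then $V_\B\cong\omega_a$ by dimension. The element $G_{-1}$, supported at $p$, acts on $A^+$ and $A^-$ with opposite signs. Thus $G_{-1}A$ is, up to sign, an object different from $A$, which gives $\|A^+\|=\|A^-\|$. We can therefore identify $A$ with $[1]$. Applying the $G_c$, we see that each $[x]$ with $x\neq0$ is an object up to sign. The remaining object is a multiple of $[0]$, and $\B$ has type $\tW$.

Finally let $A^-=0$, and identify $A$ with $([1]+[-1])/\sqrt2\in\omega_a^+$. Again all $([x]+[-x])/\sqrt2$ with $x\neq0$ are objects up to sign. The $\hxt$-fixed component of $\kappa^{-1}s_pA$ is $\sqrt2\,[0]$. Its coordinates in the basis $\B$ are algebraic integers. They are rational because $\sigma_c(s_p)=G_cs_p$. Hence $\sqrt2\,[0]=\pm Z\pm Z'$ for two objects $Z,Z'$. The complement of $\omega_a^+$ in $V_\B$ has dimension at most $\frac{p-1}2$, so its $\hxt$-fixed vectors are invariant. In particular, the real unit vector $f$ in the span of $Z,Z'$ orthogonal to $[0]$ is invariant. Then $\omega_a^+\oplus\FC f$ is spanned by objects, so it equals $V_\B$, and $\B$ has type $\tD$.
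\end{proof}

For $p=3$, the types $\tW$ and $\tD$ differ by a cubic character. So a non-trivial $3$-block that contains a $3$-regular object has one of these types without any twisting.

\subsection{The principal block}

Let $\B$ be the principal $p$-block. By (\ref{hA}), for every polynomial $F$ we have
\begin{equation}\label{poly}
h_A(F(u_p)I)=F(t_{p,A}).
\end{equation}
So $\FC[u_p]I$ is a subalgebra of $V$ contained in $V_\B$, and every eigenvalue of $t_p$ already occurs on $V_\B$. If $\B$ is trivial, then $\rho_p$ acts by a linear character.

Let $P$ be the set of primes whose principal block is non-trivial. From now on we normalize $\rho$ so that $\rho_p$ is trivial for $p\notin P$. If $v_3(\dim(\C))\leq1$, we also arrange that $I$ is $3$-regular.

\begin{lemm}\label{pointed}
Let $p$ be odd with $v_p(\dim(\C))\leq1$. If $\B$ has type $\tW$ and $I$ is $p$-regular, then all objects of $\B$ are invertible, and $\C$ has a Deligne factor $\C(\Z_p,\eta)$.
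\end{lemm}
\begin{proof}
We may assume $I=[0]$. Let $J_x=\pm[x]$ be the objects of $\B$. Choose polynomials $F_x$ with $F_x(\zeta^{ay^2})=2\cos\frac{4\pi axy}{p}$ for all $y$. Then $[x]+[-x]=F_x(u_p)[0]$, so (\ref{poly}) gives
\[
0<|\FPdim([x])+\FPdim([-x])|\leq2 .
\]
By (\ref{hA}) and (\ref{galois}), with $c=-1$ supported at $p$, the two summands are Galois conjugate. A Frobenius-Perron dimension has maximal absolute value among its conjugates, so $\FPdim(J_x)=\FPdim(J_{-x})$. The inequalities now force $\FPdim(J_x)=1$.

The twist of $J_1$ has order $p$. So the Sylow $p$-subgroup of the group of invertible objects carries a non-trivial quadratic form. Its order divides $\dim(\C)$, hence equals $p$, and it spans a modular subcategory.
\end{proof}

For $p\geq5$, let $\gamma_p$ be the cyclotomic automorphism that raises roots of unity of $p$-power order to the fourth power and fixes those of order prime to $p$. It is a square, so it fixes every multiquadratic field pointwise.

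\begin{lemm}\label{regular}
Let $p\geq7$ with $v_p(\dim(\C))\leq1$. If $\gamma_p$ fixes $\dim(\C)$, then $I$ is $p$-regular.
\end{lemm}
\begin{proof}
Suppose that $t_{p,I}=\zeta^a\neq1$. Only the component of $s_pI$ in the $\zeta^a$-eigenspace of $t_p$ contributes to $s_{I,I}=\langle s_p's_pI,I\rangle$. In each of the types $\tW$, $\tO$ and $\tD$, this gives
\begin{equation}\label{sII}
s_{I,I}=\kappa(\alpha\zeta^{-2a}+\beta\zeta^{2a}),\qquad \alpha,\beta\in\FQ(\zeta_{N/N_p}).
\end{equation}
Since $s_{I,I}^2=\pm1/\dim(\C)$, we have $\gamma_p(s_{I,I})=\pm s_{I,I}$. For $p\geq7$, the four numbers $\zeta^{\pm2a},\zeta^{\pm8a}$ are linearly independent over $\FQ(\zeta_{N/N_p})$. So $s_{I,I}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Let $p>\max(m,5)$. Then $p\in P$, since otherwise $s$ would be $\mathfrak p$-integral. By Lemma \ref{regular}, $I$ is $p$-regular, so $\B$ has type $\tW$ or $\tD$. Type $\tW$ gives (1) by Lemma \ref{pointed}. So assume $I=([0]+f)/\sqrt2$, and put $X=([0]-f)/\sqrt2$, which is an object up to sign.

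We claim that the entries of $s'_p$ lie in a finite set depending only on $m$. For $\ell\neq p$, each $\ell$-block has at most $m$ elements. The eigenvalues of $t_\ell$ on a block are permuted by the squares in the Galois group, so the order of $t_\ell$ is bounded in terms of $m$. Also $t_\ell=1$ if $\ell\nmid mp$. Thus the entries lie in a fixed cyclotomic field. Their conjugates have absolute value at most $1$. Finally, $\sqrt m\,s'_p=\sqrt m\,s_p^{-1}s$ is integral by Lemma \ref{integral}. This proves the claim.

Let $A$ be simple. If $A$ is $p$-singular, then $\langle sf,A\rangle=0$ and $h_A(X)=1$. Otherwise
\[
1+h_A(X)=\frac{2\alpha}{\alpha+\beta/\kappa},\qquad \alpha=\langle s_p'(I+X),A\rangle,\quad\beta=\langle s'_p(I-X),A\rangle .
\]
If $\alpha\beta\neq0$ and $p$ is large in terms of $m$, this is a non-zero algebraic integer whose conjugates all have absolute value less than $1$. That is impossible. So $h_A(X)=\pm1$ for all $A$, and $X^2=I$.

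Put $Y=([1]+[-1])/\sqrt2=\frac12F_1(u_p)(I+X)$. Then $XY=Y$ and $|\FPdim(Y)|\leq2$. It follows that $X$ itself is an invertible object of dimension $1$. Its twist is $1$, so it generates a Tannakian subcategory $\Rep(\Z_2)$. Let $A$ be its regular algebra. The category $\C_A^0$ is modular of dimension $mp/4$ \cite[Theorem 4.5]{KO}, so $4\mid m$. The simple object $\pm Y$ centralizes $X$ and is fixed by it. In $\C_A^0$ it therefore splits into two invertible objects, whose twists have order $p$. The last paragraph of the proof of Lemma \ref{pointed} now gives (2).
\end{proof}

\section{Modular fusion categories of square-free global dimension}\label{section4}

In this section $\C$ is a modular fusion category and $\dim(\C)$ is square-free, but not necessarily rational.

\begin{lemm}\label{product}
Every fusion subcategory of $\C$ is modular. Hence $\C$ is a Deligne product of simple modular categories of square-free dimension.
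\end{lemm}
\begin{proof}
The M\"uger center $\E=\D\cap\D'_\C$ of a fusion subcategory $\D$ is symmetric, so $\dim(\E)$ is an integer. Its square divides $\dim(\D)\dim(\D_\C')=\dim(\C)$. Thus $\dim(\E)=1$.
\end{proof}

\subsection{Gluing blocks of type $\tD$}

\begin{prop}\label{glue}
Let $\C$ be simple. Assume that each $p\in P$ is odd, that its principal block has type $\tD$, and that $I$ is $p$-regular. Then $\C$ has type $\tE_n$, where $n(n+4)=\prod_{p\in P}p$.
\end{prop}
\begin{proof}
Write $a_p$ and $\kappa_p$ for the parameters of the principal $p$-block, and $\omega_p^\pm$ for $\omega_{a_p}^\pm$. All eigenvalues of $t_p$ occur on the principal block. So a non-trivial $p$-block that contains a $p$-regular object has type $\tW$ or $\tD$, with the parameter $a_p$.

Let $g_p=G_c$, where $c$ is a non-residue supported at $p$. Let $Q_p^0$ and $Q_p^1$ be the projections onto the eigenspaces of $t_p$ for $1$ and $\zeta_p^{a_p}$, and put
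\[
\delta_p=\kappa_p^{-1}Q^1_ps_pQ_p^0,\qquad \delta_J=\prod_{p\in J}\delta_p,\qquad \kappa_J=\prod_{p\in J}\kappa_p\qquad(J\subseteq P).
\]
Then $\delta_p[0]=[1]+[-1]$ and $\delta_pf=0$. So $\delta_p$ sends a $p$-regular object to $0$ if its block is trivial, to one object in type $\tD$, and to a sum of two objects in type $\tW$, all up to signs.

For $\tau\subseteq P$, let $I_\tau$ be the component of $I$ that is $\omega_p^+$-isotypic for $p\in\tau$ and invariant under $\rho_p$ for $p\notin\tau$. Then $I=\sum I_\tau$. The operator $g_p$ acts on $I_\tau$ by $-1$ if $p\in\tau$ and by $1$ otherwise. On the group generated by the $g_p$, the function $\langle gI,I\rangle$ is a character of a subgroup extended by zero. Therefore
\[
\T=\{\tau\mid I_\tau\neq0\}
\]
is an affine subspace of $\Z_2^P$, and $\|I_\tau\|^2=1/|\T|$ for $\tau\in\T$. The subrepresentation generated by $I$ is
\[
M\cong\bigoplus_{\tau\in\T}\ \bigotimes_{p\in\tau}\omega_p^+,
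\]
where $I_\tau$ corresponds to $|\T|^{-1/2}\bigotimes_{p\in\tau}[0]$. For $J\subseteq P$ put $\T_J=\{\tau\in\T\mid J\subseteq\tau\}$. For a simple object $A$, let $J(A)$ be the set of primes at which $A$ is singular, and let $\bar A$ be the orthogonal projection of $A$ to $M$.

\medskip
\emph{Step 1. The vector $\bar A$ is a non-zero multiple of $G_c\delta_{J(A)}I$ for some $c$. The sets $J(A)$ are exactly the sets $J$ with $\T_J\neq\emptyset$.}

Write $P=\{p_1,\dots,p_r\}$. Since $s_{A,I}\neq0$, there is a chain $I=A_0,A_1,\dots,A_r=A$ in which $A_{j-1}$ and $A_j$ lie in the same $p_j$-block. Fix $j$ and put $p=p_j$. The object $A_{j-1}$ is $p$-regular. If $A_j$ is $p$-regular too, then it equals $A_{j-1}$ or $\pm g_pA_{j-1}$. Otherwise $A_j$ is a multiple of $G_c\delta_pA_{j-1}$, with $c$ supported at $p$, plus an $\omega_p^-$-isotypic vector. The latter is orthogonal to $M$. The projection to $M$ commutes with $\rho$, so the formula for $\bar A$ follows by induction. We have $\bar A\neq0$ because $\langle sI,A\rangle\neq0$. Finally, $\delta_JI\neq0$ exactly when $\T_J\neq\emptyset$, and every object $A$ occurring in $\delta_JI$ has $J(A)=J$.

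\medskip
\emph{Step 2. Suppose that $\T_J=\{\tau,\tau'\}$ has two elements. Put $a=\prod_{p\in\tau\setminus\tau'}p^*$ and $b=\prod_{p\in\tau'\setminus\tau}p^*$. Then $a-b=\pm4$.}

By Step 1 there is an object $A$ with $\bar A$ proportional to $\delta_JI$. Take a prime $p$ that lies in exactly one of $\tau,\tau'$. Since $\langle sI_\tau,\delta_JI\rangle=2^{|J|}\kappa_\tau/|\T|$, formula (\ref{hA}) gives
\[
h_A(g_pI)=\pm\frac{\kappa_\tau-\kappa_{\tau'}}{\kappa_\tau+\kappa_{\tau'}} .
\]
This is an algebraic integer, because $\pm g_pI$ is an object. It is quadratic, with trace $\pm2(a+b)/(a-b)$. Thus $a-b$ divides $4a$. The integers $a$ and $b$ are coprime, distinct and congruent to $1$ modulo $4$. So $a-b=\pm4$.

\medskip
\emph{Step 3. There is a partition $P=\bigsqcup_{i=1}^kP_i$ into non-empty sets $P_i=P_i'\sqcup P_i''$ such that $\T$ consists of all unions $\bigcup_i\tau_i$ with $\tau_i\in\{P_i',P_i''\}$.}

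Each $p\in P$ defines an affine function $\T\to\Z_2$, which records whether $p\in\tau$. It is non-constant, because $I$ has both a $[0]$-component and an $f$-component at $p$. Let $\phi_1,\dots,\phi_k$ be the distinct linear parts of these functions. They span the dual of the direction space of $\T$, and it suffices to show that they are independent.

If they are not, we may assume that $\phi_1,\dots,\phi_d$ is a basis and that the expansion of $\phi_{d+1}$ involves both $\phi_1$ and $\phi_2$. Choose primes $q_i$ with linear parts $\phi_i$, and put $J=\{q_3,\dots,q_d\}$. Then $\T_J$ is a plane. Adding $q_1$, $q_2$ or $q_{d+1}$ to $J$ cuts out three lines in this plane with three different directions. By Step 2, the affine function
\[
\tau\longmapsto\prod_{p\in\tau}p^*\bmod 8\ \in\{1,5\}\cong\Z_2
\]
is non-constant on each of these lines. This is impossible, since the three directions add up to zero.

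\medskip
\emph{Step 4. We have $k=1$.}

By Step 3, $M=\bigotimes_iM_i$ and $I=\bigotimes_iI_i$, where
\[
M_i=\bigotimes_{p\in P_i'}\omega_p^+\ \oplus\bigotimes_{p\in P_i''}\omega_p^+,\qquad I_i=\frac{[0]'+[0]''}{\sqrt2},
\]
and $[0]',[0]''$ are the $\hxt$-fixed unit vectors of the two summands. By Step 1, each $\bar A$ is a pure tensor. Let $L(A)\subseteq M_1$ be the line spanned by its first factor. It is one of the two lines $\FC([0]'\pm[0]'')$, or an eigenspace of $\hxt$ for an eigenvalue other than $1$. So there are at most $\dim M_1$ possibilities for $L(A)$.

Put $R=M_1\otimes I_2\otimes\dots\otimes I_k$. For $y\in R$, formula (\ref{hA}) shows that $h_A(y)$ depends only on $L(A)$. By counting dimensions, $R$ consists of all $y\in V$ with this property. Hence $R$ is a subalgebra. For $p\in P_1$ it contains the object $\pm g_pI\neq I$, which generates the simple category $\C$. Every object that occurs in an element of $R$ is $q$-regular for all $q\notin P_1$. Therefore $P=P_1$.

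\medskip
Thus $\T=\{P',P''\}$ with $P=P'\sqcup P''$, and $I_{P'}-I_{P''}$ is an object up to sign. Apply Step 2 with $J=\emptyset$. The operator $s^2$ acts on $I_{P'}$ and $I_{P''}$ by the signs of $a$ and $b$. Since $s^2I=\pm I$, these signs agree. So we may assume that $\prod_{p\in P'}p=n$ and $\prod_{p\in P''}p=n+4$.

\medskip
\emph{Step 5. Identification of the simple objects.}

The $t$-fixed component of $sI$ is $\kappa_{P'}I_{P'}+\kappa_{P''}I_{P''}$. Every object occurs in $sI$, so there are just two objects with $J(A)=\emptyset$.

Let $\tau\in\T$ and $\emptyset\neq J\subseteq\tau$. The component of $sI$ with $t$-eigenvalue $\prod_{p\in J}\zeta_p^{a_p}$ is $\kappa_\tau\delta_JI$. The vector $\delta_JI$ has integer coordinates and squared norm $2^{|J|-1}$. For every object $A$, the number $s_{A,I}$ is non-zero and $s_{A,I}^{-2}$ is an algebraic integer. Since $\kappa_\tau^{-2}$ is a square-free integer, every object with this $t$-eigenvalue occurs in $\delta_JI$ with coefficient $\pm1$. Let $\Omega_J$ be the set of these objects, each multiplied by its coefficient. Then $|\Omega_J|=2^{|J|-1}$.

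Let $r\in\tau\setminus J$. Since $|\Omega_{J\cup\{r\}}|=2|\Omega_J|$, the $r$-block of each element of $\Omega_J$ has type $\tW$. For $r\notin\tau$, each element of $\Omega_J$ is invariant under $\rho_r$, since by Step 1 its $r$-block contains no $r$-singular object.

Put $\epsilon_p=\leg{-1}pG_{-1}$, with $-1$ supported at $p$. It acts on $\omega_p^\pm$ by $\pm1$. The group $E_J=\langle\epsilon_p\mid p\in J\rangle$, viewed as $\Z_2^J$, fixes $\delta_JI$ and so permutes $\Omega_J$. We claim that it acts transitively, with kernel generated by $\prod_{p\in J}\epsilon_p$. This is clear if $|J|=1$. The operator $\delta_r$ commutes with $E_J$, and sends each element of $\Omega_J$ to a sum of two elements of $\Omega_{J\cup\{r\}}$ that are interchanged by $\epsilon_r$. By induction, $E_{J\cup\{r\}}$ is transitive, so its kernel has order $2$. The generator of the kernel is not $\epsilon_r$, and its $E_J$-component acts trivially on $\Omega_J$. Hence that component is $\prod_{p\in J}\epsilon_p$. Any element of $J\cup\{r\}$ can play the role of $r$, and the claim follows.

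Now let $\tau\neq\emptyset$ and $A\in\Omega_\tau$. By the claim, the non-zero isotypic components of $A$ correspond to the representations $\bigotimes_{p\in\tau}\omega_p^\pm$ with an even number of minus signs, and they have equal norms. The same holds for the vector $([1]+[-1])/\sqrt2$ in $\bigotimes_{p\in\tau}\omega_{a_p}=\FC[\prod_{p\in\tau}\Z_p]$, which has the same $\hxt$-eigenvalue. So the space of even functions on $\prod_{p\in\tau}\Z_p$ embeds isometrically and equivariantly in $V$, with this vector going to $A$. The vector $[0]$ then goes to $\sqrt2\,I_\tau$. The adjoint of $\delta_r$ maps $\Omega_{J\cup\{r\}}$ onto $\Omega_J$. Applying these adjoints and the $G_c$, we find that the vectors $([x]+[-x])/\sqrt2$ with $x\neq0$ go, up to sign, to all the objects $B$ with $\emptyset\neq J(B)\subseteq\tau$.

\medskip
\emph{Step 6. The modular data.}

We have identified $V$ with the direct sum of the spaces of even functions on $\Z_n$ and on $\Z_{n+4}$. The unit is $I=([0]'+[0]'')/\sqrt2$. Up to sign, the other objects are
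\[
X=\frac{[0]'-[0]''}{\sqrt2},\qquad Y_x=\frac{[x]'+[-x]'}{\sqrt2},\qquad Z_z=-\frac{[z]''+[-z]''}{\sqrt2}.
\]
Put $\lambda=(\kappa_{P'}-\kappa_{P''})/(\kappa_{P'}+\kappa_{P''})$. Then $\lambda+\lambda^{-1}=n+2$. In this basis, $s/s_{I,I}$ and $t$ are the matrices of Definition \ref{defE}. Evaluating the characters given by the rows of that $S$-matrix shows that
\[
X^2=I+X+\sum Y_x+\sum Z_z,
\]
where each basis vector occurs once. The left side is the class of an object, so all the signs are positive.
\end{proof}

\subsection{The classification}

\begin{theo}\label{simple}
Let $\C$ be a simple modular fusion category of square-free dimension. Then one of the following holds.
\begin{enumerate}
\item[(1)] $\C$ is pointed of prime dimension.
\item[(2)] $\C$ is a Galois conjugate of $\C(\ssl_2,p-2)_\ad$ for a prime $p\geq5$.
\item[(3)] $\C$ is Grothendieck equivalent to $\C(\ssl_2,2(p-1))_A^0$ for a prime $p\geq7$, where $A$ is the regular algebra of $\Rep(\Z_2)$, and $I$ is $p$-singular.
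\item[(4)] $\C$ has type $\tE_n$, with $n(n+4)$ square-free.
\item[(5)] For some $p\geq5$, the principal $p$-block has type $\tW$ and $I$ is $p$-singular. Every other $q\in P$ either has this property too, or is odd with principal block of type $\tD$ and $I$ being $q$-regular.
\end{enumerate}
\end{theo}
\begin{proof}
Let $p\in P$, with principal block $\B$. If $\B$ has type $\tW$ and $I$ is $p$-regular, then (1) holds by Lemma \ref{pointed}.

Suppose that $p=2$, or that $\B$ has type $\tO$ or $\tF$, or that $\B$ has type $\tD$ and $I$ is $p$-singular. We claim that the subalgebra $\FC[u_p]I$ contains an object other than $I$. If $p=2$, then $|\B|=2$ and $I$ is not an eigenvector of $u_2$, so the subalgebra is $V_\B$. In types $\tO$ and $\tF$ it is again $V_\B$, since $t_p$ has simple spectrum and $s_p$ has no zero entry on $\B$. In type $\tD$ it is $\omega_a^+$ for the same reason, and $p\geq5$ by our normalization. This proves the claim.

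Since $\C$ is simple, it follows that $\OO(\C)=\B$. Then $t_q$ is scalar for $q\neq p$, so $\rho=\rho_p$. If $p=2$, then $\C$ has rank $2$ and appears in (1) or (2). In type $\tO$ the Galois action on $\OO(\C)$ is transitive, and (2) holds by the classification in \cite{NWZ}. In type $\tF$ the Verlinde formula gives the fusion rules of $\Fib\boxtimes\Fib$, which contradicts simplicity. In type $\tD$ we have $\rho\cong\rho_0\oplus\omega_a^+$, so $\C$ is Grothendieck equivalent to $\C(\ssl_2,2(p-1))_A^0$ by \cite[Section 3]{Yu2}. For $p=5$ this category is not simple, so (3) holds.

If none of these cases occurs for any $p\in P$, then either (5) holds or Proposition \ref{glue} gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Decompose $\C$ into simple factors by Lemma \ref{product}. We must exclude a factor $\D$ that falls under (3), under (5), or under (2) with $p\geq7$ in Theorem \ref{simple}. The remaining assertions then follow from $v_p(\dim(\C))\leq1$.

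The unit of such a factor is $p$-singular. The principal $p$-block of $\C$ is the product of those of the factors, and has at most $p$ elements. A non-trivial block has at least $\frac{p-1}2$ elements, and for $p=5$ that of $\D$ has $5$. So all the other factors have trivial principal $p$-block, and $\gamma_p$ fixes their dimensions. Since $\gamma_p$ fixes $\dim(\C)$, it fixes $\dim(\D)$. Lemma \ref{regular} now gives $p=5$.

We work in $\D$ from now on. Its principal $5$-block has type $\tW$ with $I=[1]$. At every other $q\in P$, the principal block has type $\tD$ and $I$ is $q$-regular. Formula (\ref{sII}) holds with $\alpha=\langle s_5'[1],[1]\rangle$ and $\beta=\langle s_5'[-1],[1]\rangle$. Since $\gamma_5(\zeta_5)=\zeta_5^{-1}$ and $\gamma_5(s_{I,I})=\pm s_{I,I}$, we get $\alpha=\pm\beta$. So $\langle s'_5w,w\rangle=0$ for one of the two vectors $w=[1]\mp[-1]$.

Both vectors are obtained from $I$ by operators in the span of the image of $\rho_5$. Hence, as in Proposition \ref{glue}, $w$ decomposes into common eigenvectors $w_\tau$ of the $g_q$, indexed by $\tau\subseteq P\setminus\{5\}$, and
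\[
\langle s_5'w,w\rangle=\sum_\tau\|w_\tau\|^2\kappa_\tau .
\]
The numbers $\|w_\tau\|^2$ are rational and not all zero, while the $\kappa_\tau$ are linearly independent over $\FQ$. This is a contradiction.
\end{proof}

\begin{coro}\label{integer}
A modular fusion category whose dimension is a square-free integer is pointed, or is the Deligne product of a pointed category and $\Fib\boxtimes\YL$.
\end{coro}
\begin{proof}
Apply Theorem \ref{mainB}. Suppose there is a factor of type $\tE_n$, and let $p$ divide $n(n+4)$. The automorphism given by a non-residue supported at $p$ replaces $\lambda$ by $\lambda^{-1}$, and fixes the dimensions of all the other factors. This contradicts the rationality of the dimension. So the only non-pointed factors are at most two conjugates of $\Fib$, and the product of their dimensions is rational.
\end{proof}

\section{Pre-modular fusion categories of square-free global dimension}\label{section5}

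We first split off the transparent objects that obstruct modularization.

\begin{lemm}\label{split}
Let $\Y$ be a modular fusion category with $v_2(\dim(\Y))\leq2$. Let $b$ be an invertible object of order $2$ with self-braiding $\varepsilon=\pm1$. If $\varepsilon=-1$ or $\dim(b)=-1$, then the centralizer of $b$ is $\langle b\rangle\boxtimes\D$ for some fusion subcategory $\D$.
\end{lemm}
\begin{proof}
Call a simple object \emph{even} if it centralizes $b$, and \emph{odd} otherwise. We have $\theta_{bA}=\varepsilon h_A(b)\theta_A$. Also $h_{bA}(X)=\pm h_A(X)$ according as $X$ is even or odd, so every $2$-block is stable under $b$. If $A$ is even, then $bA\neq A$, because their dimensions or their twists differ.

Write $u_2I=y_0+y_1$ as the sum of its even and odd parts. By (\ref{poly}) and the formulas above, $by_0=\varepsilon y_0$ and $by_1=-\varepsilon y_1$. So on the $(-\varepsilon)$-eigenspace of $N_b$, the invertible operator $u_2$ is multiplication by $y_1$, and it interchanges even and odd vectors. Applying it to $A-\varepsilon bA$, we see that the $2$-block of an even object $A$ contains an odd object. This block has at most $4$ elements, so its only even objects are $A$ and $bA$.

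Suppose $\varepsilon=-1$. In the principal block, the $b$-invariant even vectors form the line $\FC(I+b)$. Hence the $b$-invariant odd vectors form a line $\FC(J+bJ)$, where $J$ is simple. This line contains $y_1\neq0$, so $(J+bJ)^2\in\FC(I+b)$. Thus $I,b,J,bJ$ span a fusion subcategory $\A$. It is modular because $J$ does not centralize $b$. We take $\D=\A'_\Y$.

Suppose $\varepsilon=1$ and $\dim(b)=-1$. Then $\theta_{bA}=-\theta_A$ for even $A$. Let $\Lambda$ be the set of even objects $A$ with $t_{2,A}=t_{2,I}$. Each $2$-block contains at most one element of $\Lambda$. For odd $p$ we have $t_{p,bA}=t_{p,A}$ for all $A$, so $u_pI$ is even. Hence $s_2'$ preserves parity, and so preserves $V_\Lambda$. Since every object occurs in $sI=s_2s_2'I$, each $2$-block contains exactly one element of $\Lambda$. If $B$ lies in the block of $A\in\Lambda$ and $X\in\Lambda$, then $s_{B,X}=(s_2)_{B,A}(s'_2)_{A,X}$. So $h_B(X)$ depends only on the block of $B$. By counting dimensions, $V_\Lambda$ consists of all elements of $V$ with this property, and is therefore a subalgebra. We take $\D$ to be the fusion subcategory spanned by $\Lambda$.
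\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
By Deligne's theorem \cite[Section 9.9]{EGNO}, the M\"uger center $\C'$ is $\Rep(G)$ as a fusion category, and $|G|$ divides $\dim(\C)$. Its braiding and its spherical structure differ from the standard ones by central elements of order at most $2$.

Suppose one of these elements is non-trivial. Since $|G|$ is square-free, $G=\Z_2\times H$ with $|H|$ odd. The non-trivial character $b$ of $\Z_2$ satisfies the hypothesis of Lemma \ref{split} in the Drinfeld center $\Y(\C)$, which has dimension $\dim(\C)^2$. The subcategory $\C\subseteq\Y(\C)$ contains $b$ and centralizes it. Hence $\C\cong\langle b\rangle\boxtimes(\C\cap\D)$. The second factor has odd dimension, and it is modular if $\C$ is super-modular. It suffices to treat this factor.

We may therefore assume that $\C'=\Rep(G)$ is Tannakian with positive dimensions. The de-equivariantization $\C_G$ is then modular of dimension $\dim(\C)/|G|$, and $\C\cong(\C_G)^G$ \cite{Bru,DGNO}. By Corollary \ref{integer}, $\C_G$ is $\PP$ or $\PP\boxtimes\Fib\boxtimes\YL$ with $\PP$ pointed. In the first case we are done.

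In the second case, $\Fib$ and $\YL$ are the only non-pointed subcategories of rank $2$, and their dimensions differ. So $G$ preserves each of them. They have no non-trivial tensor autoequivalences and no non-trivial gradings, so the action of $G$ on each is trivial. Hence they lift to subcategories of $\C$ that centralize each other. Therefore $\C\cong\C_0\boxtimes\Fib\boxtimes\YL$, where $(\C_0)_G\cong\PP$.
\end{proof}

Without a braiding, there are further categories of square-free dimension.

\begin{exam}\label{dim21}
The modular category $\E=\C(\mathfrak g_2,3)$ has dimension $21\lambda$, where $\lambda=\frac{5+\sqrt{21}}2$. The conformal embedding $(G_2)_3\subset(E_6)_1$ gives a connected \'etale algebra $A\in\E$ with trivial twist such that $\E_A^0\cong\C(\Z_3,\eta)$ \cite{DMNO}. Let $\sigma$ invert $\zeta_3$ and fix $\zeta_7$. Then $\sigma(\lambda)=\lambda^{-1}$, so $\dim(\E\boxtimes\E^\sigma)=21^2$.

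The local modules over $A\boxtimes A^\sigma$ form $\C(\Z_3,\eta)\boxtimes\C(\Z_3,\eta^{-1})$, in which the diagonal subgroup is Lagrangian. So $\E\boxtimes\E^\sigma$ contains a Lagrangian algebra with trivial twist. Its modules form a spherical fusion category $\A$ with $\Y(\A)\cong\E\boxtimes\E^\sigma$ \cite{DMNO,KO}. We obtain
\[
\dim(\A)=21,\qquad\FPdim(\A)=21\cdot\frac{5+\sqrt{21}}2 .
\]
Thus $\A$ is not weakly integral, although its global dimension is square-free and prime to $5$. By Theorem \ref{mainA}, it admits no braiding.
\end{exam}

We end with the case of Theorem \ref{simple} that remains open. For odd composite square-free $n$, the categories $\C(\ssl_2,n-2)_\ad$ and $\C(\ssl_2,2(n-1))_A^0$ have dimension $n$ times a unit.

\begin{ques}\label{question}
Is every category in case (5) of Theorem \ref{simple} Grothendieck equivalent to one of these?
\end{ques}

\end{document}
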